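\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{cornono}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{definition}{Definition}

\title[Gromov hyperbolicity under arbitrary metric transforms]{Gromov hyperbolicity under arbitrary metric transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric transform is a function $\varphi$ whose composition $d_\varphi=\varphi\circ d$ with any metric $d$ is a metric. Dragomir and Nicas showed that if $\varphi$ is unbounded and approximately nondecreasing, $(X,d)$ contains a rough geodesic ray, and $(X,d_\varphi)$ is Gromov hyperbolic, then $\varphi$ is an approximate dilation or $(X,d_\varphi)$ is approximately ultrametric. We prove this dichotomy for every metric transform, and we replace the ray by coarse paths whose points separate faster than logarithmically. The logarithmic threshold is sharp. For every unbounded roughly geodesic space we then determine all metric transforms that make it Gromov hyperbolic. They are automatically approximately nondecreasing, unless the space is quasi-isometric to a line or a half line, where new transforms appear. We also show that only approximate dilations can produce an unbounded roughly geodesic space.
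\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a \emph{metric transform} we mean a function $\varphi\colon[0,\infty)\to[0,\infty)$ such that $d_\varphi=\varphi\circ d$ is a metric whenever $d$ is one. Such a function need not be monotonic or continuous. It is a classical problem to find all transforms that carry a given space into a given class of spaces. For Euclidean and Hilbert spaces it was studied by von Neumann and Schoenberg \cite{vNS}; see \cite{BGKP} for recent work on real hyperbolic space.

Here the class is that of Gromov hyperbolic spaces. A metric space $(X,d)$ is \emph{$\delta$-hyperbolic} if the \emph{four-point inequality}
\begin{equation}\label{eq:4pt}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(y,z)+d(x,w)\}+2\delta
\end{equation}
holds throughout $X$, and it is \emph{$\kappa$-ultrametric} if $d(x,y)\le\max\{d(x,z),d(y,z)\}+\kappa$ throughout $X$. When the constant is unspecified, we call the space \emph{Gromov hyperbolic} or \emph{approximately ultrametric}, respectively. A \emph{$k$-rough geodesic} is a map $\gamma$ from an interval to $X$ with $\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le k$. The space is \emph{roughly geodesic} if, for some fixed $k$, any two points are joined by such a map.

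Gromov \cite[Example 1.2(c)]{Gro} noticed that $\log(1+d)$ is always hyperbolic. A systematic study was made by Dragomir and Nicas \cite{DN}, whose terminology we adopt. A function $\varphi$ is an \emph{approximate dilation} if $\varphi(t)-\lambda t$ is bounded for some $\lambda>0$. It is \emph{logarithm-like} if $\sup_t[\varphi(2t)-\varphi(t)]<\infty$, and \emph{approximately nondecreasing} if $\sup_{s\le t}[\varphi(s)-\varphi(t)]<\infty$. Their main result \cite[Theorem A]{DN} states that an unbounded, approximately nondecreasing metric transform makes the Euclidean half line Gromov hyperbolic exactly when it is an approximate dilation or is logarithm-like.

That statement is false without the monotonicity hypothesis (Example~\ref{ex:loglike}). To obtain one that holds in general, call $\varphi$ \emph{approximately non-Archimedean} if there is $\kappa\ge0$ such that, for both signs,
\begin{equation}\label{eq:NA}
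\varphi(|s\pm t|)\le\max\{\varphi(s),\varphi(t)\}+\kappa\qquad\text{for all }s,t\ge0.
\end{equation}

\begin{thmA}\label{thm:A}
Let $\varphi$ be any metric transform. Then $([0,\infty),|\cdot|_\varphi)$ is Gromov hyperbolic if and only if
\begin{itemize}
\item[$(i)$] $\varphi$ is an approximate dilation, or
\item[$(ii)$] $\varphi$ is approximately non-Archimedean.
\end{itemize}
The two cases are disjoint. Moreover, $(ii)$ holds if and only if $\varphi-a\log(1+\rho)$ is bounded for some $a>0$ and some function $\rho$ such that $\rho(|x-y|)$ is a metric on $\IR$.
\end{thmA}

Case $(ii)$ includes transforms that are not approximately nondecreasing (Example~\ref{ex:osc}).

We turn to general spaces. A \emph{$c$-chain} is a finite sequence $x_0,x_1,\dots$ with $d(x_i,x_{i+1})\le c$. It is \emph{$(n,r)$-separated} if $d(x_i,x_j)\ge r$ whenever $|i-j|\ge n$.

\begin{definition}
A metric space $X$ is \emph{superlogarithmic} if there are $o\in X$ and $c>0$ with the following property. For each $A>0$ there is an integer $n\ge2$ such that $X$ contains $(n,A\log n)$-separated $c$-chains that start at $o$ and have arbitrarily many terms.
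\end{definition}

For instance, it suffices that $X$ contain an infinite sequence $(x_i)$ with bounded steps and
\[
\limsup_{n\to\infty}\ \frac{1}{\log n}\,\inf_{|i-j|\ge n}d(x_i,x_j)=\infty.
\]
Thus a rough geodesic ray, a quasi-geodesic ray or a snowflaked ray is enough. We call $X$ \emph{quasi-geodesic} if it is quasi-isometric to a geodesic space; this includes all roughly geodesic spaces. Every unbounded quasi-geodesic space is superlogarithmic, even if it contains no ray: use the images of long geodesics issuing from one point.

\begin{thmA}\label{thm:B}
Let $(X,d)$ be superlogarithmic and let $\varphi$ be any metric transform. Then $(X,d_\varphi)$ is Gromov hyperbolic if and only if
\begin{itemize}
\item[$(i)$] $\varphi$ is an approximate dilation and $(X,d)$ is Gromov hyperbolic, or
\item[$(ii)$] $(X,d_\varphi)$ is approximately ultrametric.
\end{itemize}
The two cases are disjoint.
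\end{thmA}

In \cite[Theorem B]{DN} this dichotomy is obtained for unbounded, approximately nondecreasing $\varphi$ and spaces containing a rough geodesic ray. Our separation rate cannot be lowered: the dichotomy fails for a smooth concave transform of a curve with $d(s,t)$ comparable to $\log|s-t|$ at large scales (Example~\ref{ex:sharp}). If $\varphi(t)/t\to0$, however, no rate is needed. For such $\varphi$ and any unbounded connected $X$, we show that if $(X,d_\varphi)$ is $\delta$-hyperbolic then it is $2\delta$-ultrametric, and that the factor $2$ is optimal (Theorem~\ref{thm:sublinear} and Remark~\ref{rem:two}).

Our third result identifies the transforms that occur in Theorem~\ref{thm:B}. In particular, it solves the problem for all unbounded roughly geodesic spaces.

\begin{thmA}\label{thm:C}
Let $(X,d)$ be an unbounded quasi-geodesic space and let $\varphi$ be any metric transform.
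\begin{itemize}
\item[$(a)$] Suppose $X$ is quasi-isometric to neither $\IR$ nor $[0,\infty)$. Then $(X,d_\varphi)$ is Gromov hyperbolic if and only if either $\varphi$ is an approximate dilation and $(X,d)$ is Gromov hyperbolic, or $\varphi$ is approximately nondecreasing and logarithm-like.
\item[$(b)$] Suppose $X$ is roughly geodesic and quasi-isometric to $\IR$ or $[0,\infty)$. Then $(X,d_\varphi)$ is Gromov hyperbolic if and only if $\varphi$ is an approximate dilation or is approximately non-Archimedean.
\end{itemize}
\end{thmA}

Theorem~\ref{thm:B} also applies to spaces that are quasi-isometric to a line or half line without being roughly geodesic, but for these we do not reduce its case $(ii)$ to a condition on $\varphi$ alone.

Finally, the metric transform rigidity of \cite{DN} needs neither monotonicity, nor a ray, nor hyperbolicity.

\begin{cornono}[Metric Transform Rigidity]
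Let $(X,d)$ be any metric space and $\varphi$ any metric transform. If $(X,d_\varphi)$ is unbounded and roughly geodesic, then $\varphi$ is an approximate dilation. Hence $(X,d)$ is roughly geodesic, and it is Gromov hyperbolic if and only if $(X,d_\varphi)$ is.
\end{cornono}

Several ingredients have precedents. The alternative in Theorem~\ref{thm:A} is the one suggested by Gromov's classification of isometry groups of hyperbolic spaces \cite{Gro,DSU}, applied to translations. In particular, parabolic orbits are known to be approximately ultrametric; see \cite[Lemma 1.2]{Wang}. Our argument uses no group action, which is why it extends to the spaces of Theorem~\ref{thm:B}. It puts the fourth point of \eqref{eq:4pt} at a distance where $\varphi$ has an approximate local maximum. Proposition~\ref{prop:chains} is a version of the familiar principle that subexponentially distorted paths in hyperbolic spaces are undistorted, proved by the methods of the Morse lemma; compare \cite[Chapter III.H]{BH} and \cite[Theorem 1.2]{IKap}. M.~Kapovich \cite{MKap} showed that an unbounded path metric space, not quasi-isometric to $\IR$ or $[0,\infty)$, contains triangles with any side lengths satisfying the strict triangle inequalities. For Theorem~\ref{thm:C} we prove a substitute that gives fewer triangles but survives quasi-isometries (Proposition~\ref{prop:isosceles}).

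Sections~\ref{sec:mt} and~\ref{sec:hyp} contain the tools concerning metric transforms and hyperbolic spaces. Sublinear transforms are treated in Section~\ref{sec:sub}, and the half line in Section~\ref{sec:half}. Section~\ref{sec:B} establishes Theorem~\ref{thm:B}, its sharpness, and the rigidity statement. Section~\ref{sec:C} is devoted to Theorem~\ref{thm:C}.

\section{Metric Transforms and Sublinear Functions}\label{sec:mt}

This section collects the facts about functions of one variable that we use.

\subsection{Metric transforms}

Write $\cM$ for the class of metric transforms. A function with $\varphi^{-1}(0)=\{0\}$ lies in $\cM$ if and only if it preserves \emph{triangle triplets}, that is, triples of nonnegative numbers each at most the sum of the other two; see \cite{Cor}. For $\varphi\in\cM$ put
\[
\varphi^+(t)=\sup_{0\le s\le t}\varphi(s),\qquad \lambda=\lambda(\varphi)=\inf_{t>0}\frac{\varphi(t)}{t}.
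\]

\begin{lemma}\label{lem:basic}
Let $\varphi\in\cM$.
\begin{itemize}
\item[$(i)$] $\varphi$ is subadditive and $|\varphi(t)-\varphi(s)|\le\varphi(|t-s|)$.
\item[$(ii)$] $\varphi^+(2t)\le2\varphi(t)$. Thus $\varphi^+$ is finite, and if $\varphi$ is unbounded then $\varphi(t)\to\infty$ as $t\to\infty$.
\item[$(iii)$] Both $\varphi(t)/t$ and $\varphi^+(t)/t$ tend to $\lambda$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$ and $(ii)$ use the triangle triplets $(s,t,s+t)$, $(s,t,|t-s|)$ and, when $s\le2t$, $(s,t,t)$. For each $a>0$, subadditivity gives $\lambda t\le\varphi(t)\le\varphi^+(t)\le(t/a)\varphi(a)+\varphi^+(a)$. This proves $(iii)$.
\end{proof}

We call $\varphi$ \emph{sublinear} if $\lambda=0$. An approximately non-Archimedean transform is logarithm-like. A logarithm-like transform is sublinear, because $\varphi(2^n)=O(n)$.

\subsection{Approximate local maxima}

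The next lemma is an elementary relative of Ekeland's variational principle \cite{Eke}.

\begin{lemma}\label{lem:max}
Let $f\colon[0,\infty)\to[0,\infty)$ be bounded on bounded sets, with $f(t)/t\to0$ as $t\to\infty$. For all $\eps>0$ and $T\ge0$ there is $t_0\ge T$ such that
\[
f(t)\le f(t_0)+\eps(1+|t-t_0|)\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Choose $T'$ with $\eps(T'-T)>\eps+\sup_{[0,T]}f$, and put $g(t)=f(t)-\eps|t-T'|$. Then $g$ is bounded above, $g(T')\ge0$, and $g<-\eps$ on $[0,T]$. Any $t_0$ with $g(t_0)\ge\sup g-\eps$ therefore exceeds $T$. For every $t$ we have
\[
f(t)-f(t_0)\le\eps+\eps\bigl(|t-T'|-|t_0-T'|\bigr)\le\eps(1+|t-t_0|).\qedhere
\]
\end{proof}

\section{Gromov Hyperbolic Spaces}\label{sec:hyp}

We first record three sufficient conditions for hyperbolicity. We then show that well separated chains in a hyperbolic space give rise to rough geodesics. No space in this section is assumed to be geodesic.

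\subsection{Criteria for hyperbolicity}

\begin{proposition}[{\cite[Section 3]{DN}}]\label{prop:DN}
Let $(X,d)$ be a metric space and let $\varphi\in\cM$.
\begin{itemize}
\item[$(i)$] If a symmetric function $U\colon X\times X\to\IR$ satisfies
\[
U(x,y)\le\max\{U(x,z),U(y,z)\}+\kappa
\]
for all $x,y,z$, then $U$ satisfies \eqref{eq:4pt} with $\delta=\kappa$.
\item[$(ii)$] If $\varphi$ is an approximate dilation, then $(X,d_\varphi)$ is Gromov hyperbolic if and only if $(X,d)$ is.
\item[$(iii)$] If $\varphi$ is approximately nondecreasing and logarithm-like, then $(X,d_\varphi)$ is approximately ultrametric.\qed
\end{itemize}
\end{proposition}

We apply $(i)$ to functions $U(x,y)=d(x,y)+h(x)+h(y)$. The terms involving $h$ cancel in \eqref{eq:4pt}, so the conclusion is that $(X,d)$ is $\kappa$-hyperbolic. In particular, $\kappa$-ultrametric spaces are $\kappa$-hyperbolic.

\subsection{Separated chains}

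In terms of the Gromov product
\[
(x\mid y)_w=\tfrac12[d(x,w)+d(y,w)-d(x,y)],
\]
inequality \eqref{eq:4pt} reads $(x\mid y)_w\ge\min\{(x\mid z)_w,(y\mid z)_w\}-\delta$. Repeated bisection gives, for any points $z_0,\dots,z_m,w$ of a $\delta$-hyperbolic space,
\begin{equation}\label{eq:chain}
(z_0\mid z_m)_w\ge\min_{0\le l<m}(z_l\mid z_{l+1})_w-\delta\lceil\log_2m\rceil.
\end{equation}
We say that a space \emph{has long rough geodesics} if, for some fixed $k$, it contains $k$-rough geodesics defined on arbitrarily long intervals.

\begin{proposition}\label{prop:chains}
A superlogarithmic Gromov hyperbolic space has long rough geodesics.
\end{proposition}

\begin{proof}
Let the space be $\delta$-hyperbolic. We may enlarge the chain constant so that $c\ge\delta$. For $n\ge2$ put
\[
N=7n^2,\qquad E=\delta\lceil\log_2(2N+1)\rceil.
\]
There is an $A$ with $A\log n>4c+2E$ for all $n\ge2$. Hence we can fix $n\ge2$ for which there are $c$-chains $(x_i)$ with arbitrarily many terms such that
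\begin{equation}\label{eq:sep}
d(x_a,x_b)\le4c+2E\quad\Longrightarrow\quad|a-b|<n.
\end{equation}
Take such a chain and put $r=c(n+1)$. In the first two steps we write $h(l)=d(x_j,x_l)$.

\smallskip\noindent
\emph{Step 1. If $i\le j\le m$ and $m-i\le2N$, then $(x_i\mid x_m)_{x_j}\le r$.}

Suppose not. Then $h(i),h(m)>r$. Let $a$ be the least index in $[i,j]$ with $h(a)\le r$, and let $b$ be the greatest index in $[j,m]$ with $h(b)\le r$. Then $h>r-c$ on $[i,a]\cup[b,m]$. Consecutive terms of the sequence
\[
x_a,x_{a-1},\dots,x_i,\ x_m,x_{m-1},\dots,x_b
\]
thus have Gromov product at least $r-\frac32c$ at $x_j$. By \eqref{eq:chain},
\[
d(x_a,x_b)=h(a)+h(b)-2(x_a\mid x_b)_{x_j}\le3c+2E.
\]
But $b-a\ge b-j\ge h(b)/c>n$, contrary to \eqref{eq:sep}.

\smallskip\noindent
\emph{Step 2. We have $d(x_j,x_{j+N})>c(7n-2)$.}

For an integer $p\ge0$ let $\tau_p$ be the greatest index in $[j,j+N]$ with $h(\tau_p)\le pc$. By \eqref{eq:sep}, $\tau_0-j<n$. If $\tau_p<\tau_{p+1}$, then $h>(p-1)c$ on $[\tau_p,\tau_{p+1}]$, and \eqref{eq:chain} gives
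\[
d(x_{\tau_p},x_{\tau_{p+1}})\le pc+(p+1)c-2\bigl[(p-\tfrac32)c-E\bigr]=4c+2E.
\]
So $\tau_{p+1}-\tau_p<n$ for all $p$. For $p=\lceil h(j+N)/c\rceil$ we have $\tau_p=j+N$, and hence $N<(p+1)n$. Therefore $7n<p+1<h(j+N)/c+2$.

\smallskip\noindent
\emph{Step 3. Put $y_i=x_{iN}$ and $K=r+2\delta$. Then $(y_i\mid y_m)_{y_j}\le K$ whenever $i\le j\le m$.}

Since $K\le c(n+3)$ and $n\ge2$, Step 2 gives $d(y_l,y_{l+1})>2K+2c$. We use induction on $m-i$, and may assume $i<j<m$. The inductive hypothesis yields
\[
(y_i\mid y_{j-1})_{y_j}=d(y_{j-1},y_j)-(y_i\mid y_j)_{y_{j-1}}>K,
\]
and likewise $(y_m\mid y_{j+1})_{y_j}>K$. If $(y_i\mid y_m)_{y_j}>K$, then \eqref{eq:chain} applied to $y_{j-1},y_i,y_m,y_{j+1}$ gives $(y_{j-1}\mid y_{j+1})_{y_j}>r$. This contradicts Step 1.

\smallskip
Now let $u_i=d(y_0,y_i)$. By Step 3,
\[
u_m-u_j\le d(y_j,y_m)\le u_m-u_j+2K\qquad(j\le m).
\]
In particular $2c\le u_{i+1}-u_i\le cN$. Setting $\gamma(u)=y_i$ for $u_i\le u<u_{i+1}$ defines a $(2K+cN)$-rough geodesic. The length of its domain tends to infinity with the number of terms of the chain.
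\end{proof}

\section{Sublinear Metric Transforms of Coarsely Connected Spaces}\label{sec:sub}

A set $S$ is \emph{$c$-connected} if any two of its points are joined by a $c$-chain in $S$. In the presence of an unbounded set of this kind, a sublinear transform can produce a hyperbolic space only by producing an approximately ultrametric one.

\begin{theorem}\label{thm:sublinear}
Let $\varphi\in\cM$ be sublinear and suppose that $(X,d_\varphi)$ is $\delta$-hyperbolic. If $(X,d)$ has an unbounded $c$-connected subset, then $(X,d_\varphi)$ is $(2\delta+\varphi^+(c))$-ultrametric. If $(X,d)$ has an unbounded connected subset, then $(X,d_\varphi)$ is $2\delta$-ultrametric.
\end{theorem}

\begin{proof}
Let $S$ be the subset, and put $c=0$ in the connected case. Fix $o\in S$, points $x,y,z\in X$, and $\eps>0$. Apply Lemma~\ref{lem:max} to $\varphi$ to obtain $t_0\ge d(z,o)$. Since $d(z,\cdot)$ is unbounded on $S$, the connectivity assumption gives $w\in S$ with $|d(z,w)-t_0|\le c$. By Lemma~\ref{lem:basic}$(i)$,
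\[
d_\varphi(z,w)\ge\varphi(t_0)-\varphi^+(c).
\]
Put $R=\max\{d(x,z),d(y,z)\}$. Both $d(x,w)$ and $d(y,w)$ lie within $c+R$ of $t_0$, so
\[
d_\varphi(x,w),\ d_\varphi(y,w)\le\varphi(t_0)+\eps(1+c+R).
\]
The four-point inequality now gives
\[
d_\varphi(x,y)\le\max\{d_\varphi(x,z),d_\varphi(y,z)\}+2\delta+\varphi^+(c)+\eps(1+c+R).
\]
Let $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:two}
The factor $2$ is optimal. Write $xy=|x-y|$ on the half line. Ptolemy's inequality and the triangle inequality give the well-known estimate
\[
(1+xy)(1+zw)\le(1+xz)(1+yw)+(1+yz)(1+xw).
\]
So $\varphi(t)=\log(1+t)$ makes the half line $\frac12\log2$-hyperbolic. Since $\varphi(2t)-\varphi(t)\to\log2$, the resulting space is not $\kappa$-ultrametric for any $\kappa<\log2$.
\end{remark}

\begin{example}
Unboundedness of $X$ alone does not suffice. The Cantor function $G$ on $[0,1]$ satisfies $G(u/3)=G(u)/2$ and $G(1-u)=1-G(u)$, and it is subadditive \cite{Dob}. Define $\varphi(t)=2^nG(3^{-n}t)$ for $t\le3^n$. This function is nondecreasing, subadditive and positive on $(0,\infty)$, so it is a metric transform. It is sublinear, and $\varphi(3^n-3^m)=2^n-2^m$ for $m\le n$. It therefore turns $\{3^n:n\ge0\}\subset\IR$ into an isometric copy of $\{2^n:n\ge0\}$. The latter is $0$-hyperbolic and not approximately ultrametric.
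\end{example}

\section{Arbitrary Metric Transforms of the Euclidean Half Line}\label{sec:half}

On the half line the preceding argument works for every value of $\lambda$. It yields a three-point condition that determines the hyperbolicity constant within a factor of $2$.

\begin{proposition}\label{prop:three}
Let $\varphi\in\cM$, let $\lambda=\lambda(\varphi)$, and put $U(x,y)=\varphi(|x-y|)+\lambda(x+y)$. If $([0,\infty),|\cdot|_\varphi)$ is $\delta$-hyperbolic, then
\begin{equation}\label{eq:three}
U(x,y)\le\max\{U(x,z),U(y,z)\}+2\delta\qquad\text{for all }x,y,z\ge0.
\end{equation}
Conversely, \eqref{eq:three} implies that $([0,\infty),|\cdot|_\varphi)$ is $2\delta$-hyperbolic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, the function $f(t)=\varphi(t)-\lambda t$ satisfies the hypotheses of Lemma~\ref{lem:max}. Given $x,y,z$ and $\eps>0$, take $t_0\ge\max\{x,y\}$ from that lemma and let $w=z+t_0$. Then
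\begin{align*}
\varphi(w-x)-\varphi(w-z)&=\lambda(z-x)+f(t_0+z-x)-f(t_0)\\
&\le\lambda(z-x)+\eps(1+|z-x|),
\end{align*}
and the same holds with $y$ in place of $x$. Substituting in the four-point inequality and letting $\eps\to0$, we obtain
\[
\varphi(|x-y|)\le\max\{\varphi(|x-z|)+\lambda(z-y),\ \varphi(|y-z|)+\lambda(z-x)\}+2\delta.
\]
Adding $\lambda(x+y)$ gives \eqref{eq:three}. The converse follows from Proposition~\ref{prop:DN}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition \eqref{eq:NA} says precisely that the transformed half line, or equivalently the transformed line, is $\kappa$-ultrametric. So each of $(i)$ and $(ii)$ implies hyperbolicity, by Proposition~\ref{prop:DN}. They are disjoint because $\lambda>0$ in $(i)$ and $\lambda=0$ in $(ii)$.

Suppose the transformed half line is $\delta$-hyperbolic. If $\lambda=0$, then \eqref{eq:three} is \eqref{eq:NA} with $\kappa=2\delta$. If $\lambda>0$, put $f(t)=\varphi(t)-\lambda t\ge0$. With $x=0$, $z=s$ and $y=s+b$, inequality \eqref{eq:three} becomes
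\[
f(s+b)\le\max\{f(s)-2\lambda b,\ f(b)\}+2\delta.
\]
Fix $b>\delta/\lambda$. Then $f(s+b)\le\max\{f(s),f(b)+2\delta\}$ for all $s\ge0$. By induction, $f\le\sup_{[0,b]}f+2\delta$ everywhere, so $\varphi$ is an approximate dilation.

For the last assertion we use Frink's lemma \cite{Fri}. It states that if $q\ge0$ is symmetric, vanishes exactly on the diagonal, and satisfies $q(x,y)\le2\max\{q(x,z),q(y,z)\}$, then the infimum $\hat q(x,y)$ of $\sum q(z_l,z_{l+1})$ over finite sequences from $x$ to $y$ is a metric with $q/4\le\hat q\le q$.

Assume \eqref{eq:NA}, choose $a>\kappa/\log2$, and let $q(x,y)=e^{\varphi(|x-y|)/a}$ for distinct $x,y\in\IR$. Frink's lemma applies, and $\hat q$ is translation invariant, so $\hat q(x,y)=\rho(|x-y|)$ for some $\rho$. Moreover $\frac14e^{\varphi/a}\le1+\rho\le2e^{\varphi/a}$, so $\varphi-a\log(1+\rho)$ is bounded. Conversely, if $\rho(|x-y|)$ is a metric, then $a\log(1+\rho)$ satisfies \eqref{eq:NA} with $\kappa=a\log2$. A bounded perturbation only changes $\kappa$.
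\end{proof}

The next example superposes rapidly increasing periods, a device familiar from Edelstein's isometries of Hilbert space \cite{Ede}.

\begin{example}\label{ex:osc}
There is a continuous, approximately non-Archimedean metric transform that is not approximately nondecreasing. Let $P_k=2^{2^k}$ and set
\[
\rho(t)=\sqrt t+\sup_{k\ge0}P_k^{-1/4}\operatorname{dist}(t,P_k\mathbb{Z}),\qquad\varphi=\log(1+\rho).
\]
Then $\rho$ is continuous, $\rho(|x-y|)$ is a metric on $\IR$, and $\sqrt t\le\rho(t)\le\sqrt t+t$. If $(a,b,c)$ is a triangle triplet with $b\ge c$, then $|a-b|\le c$ and $c\le\sqrt{bc}\le\rho(b)\rho(c)$. Hence
\[
1+\rho(a)\le1+\rho(b)+\sqrt c+c\le(1+\rho(b))(1+\rho(c)).
\]
Thus $\varphi\in\cM$, and \eqref{eq:NA} holds with $\kappa=\log2$. Since $P_j$ divides $P_k$ for $j\le k$,
\[
\rho(P_k)\le P_k^{1/2}+P_{k+1}^{-1/4}P_k=2P_k^{1/2},\qquad\text{while}\qquad\rho(P_k/2)\ge\tfrac12P_k^{3/4}.
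\]
Therefore $\varphi(P_k/2)-\varphi(P_k)\to\infty$.
\end{example}

\begin{example}\label{ex:loglike}
An unbounded logarithm-like metric transform need not make the half line Gromov hyperbolic. With $\varphi$ as above, let $\chi(t)=\varphi(\log(1+t))$, a composition of metric transforms. For $t\le t'\le2t$ we have $|\chi(t')-\chi(t)|\le\varphi^+(\log2)$. So $\chi$ is logarithm-like, and is not an approximate dilation. If $\chi$ satisfied \eqref{eq:NA}, then for $s\le t$ we would have
\[
\chi(s)\le\max\{\chi(t+s),\chi(t)\}+\kappa\le\chi(t)+\varphi^+(\log2)+\kappa.
\]
This would make $\chi$, and hence $\varphi$, approximately nondecreasing. By Theorem~\ref{thm:A}, $([0,\infty),|\cdot|_\chi)$ is not Gromov hyperbolic.
\end{example}

\section{Proof of Theorem B}\label{sec:B}

Both Theorem~\ref{thm:B} and the rigidity corollary rest on the following observation.

\begin{proposition}\label{prop:rigid}
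Let $(X,d)$ be a metric space and let $\varphi\in\cM$. If $(X,d_\varphi)$ has long rough geodesics, then $\varphi$ is an approximate dilation.
\end{proposition}

\begin{proof}
Let $k$ be the constant of the rough geodesics. The function $\varphi$ is unbounded, so by Lemma~\ref{lem:basic}$(ii)$ the number
\[
t_a=\sup\{t:\varphi(t)\le a+k\}
\]
is finite for each $a>0$. Let $m$ be a positive integer and let $\gamma\colon[0,ma]\to(X,d_\varphi)$ be a $k$-rough geodesic. Then $d(\gamma(ia),\gamma((i+1)a))\le t_a$ for each $i$, whence
\[
ma-k\le d_\varphi(\gamma(0),\gamma(ma))\le\varphi^+(mt_a).
\]
Dividing by $m$ and using Lemma~\ref{lem:basic}$(iii)$, we get $a\le\lambda t_a$. In particular $\lambda>0$. Since $\varphi(t)\ge\lambda t$, we also have $\lambda t_a\le a+k$.

Given $t>0$, take $a=\lambda t$, so that $t\le t_a\le t+k/\lambda$. There is $t'$ within $1$ of $t_a$ with $\varphi(t')\le\lambda t+k$. By Lemma~\ref{lem:basic}$(i)$,
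\[
\lambda t\le\varphi(t)\le\lambda t+k+\varphi^+(1+k/\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:DN}, either condition implies that $(X,d_\varphi)$ is Gromov hyperbolic. Conversely, assume that it is, and let $o$ and $c$ be as in the definition of a superlogarithmic space.

The union of all $c$-chains starting at $o$ is unbounded and $c$-connected. So if $\lambda=0$, then $(ii)$ follows from Theorem~\ref{thm:sublinear}.

Suppose $\lambda>0$. Every $c$-chain for $d$ is a $\varphi^+(c)$-chain for $d_\varphi$, and $d_\varphi\ge\lambda d$. Hence $(X,d_\varphi)$ is superlogarithmic. By Propositions~\ref{prop:chains} and~\ref{prop:rigid}, $\varphi$ is an approximate dilation. Proposition~\ref{prop:DN}$(ii)$ then gives $(i)$.

If both conditions held, $(X,d)$ would be $\kappa$-ultrametric for some $\kappa$. By bisection, every $c$-chain would satisfy $d(x_0,x_n)\le c+\kappa\lceil\log_2n\rceil$. This is impossible in a superlogarithmic space.
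\end{proof}

\begin{proof}[Proof of Metric Transform Rigidity]
An unbounded roughly geodesic space has long rough geodesics, so Proposition~\ref{prop:rigid} applies. The other assertions hold because $d_\varphi-\lambda d$ is bounded and $\lambda>0$.
\end{proof}

We now show that logarithmic separation is not enough for Theorem~\ref{thm:B}.

\begin{example}\label{ex:sharp}
Let $X=[1,\infty)$ and $\ell(t)=\log(1+\sqrt t)$, and put
\[
D(s,t)=\ell(|s-t|)+|\log s-\log t|,\qquad\varphi(t)=t+\tfrac15\bigl(\sqrt{1+t}-1\bigr).
\]
Then $D$ is a metric, and $\varphi$ is a concave metric transform that is not an approximate dilation. Let $\psi=\varphi^{-1}$ and $d=\psi\circ D$, so that $d_\varphi=D$. Note that $\frac56\le\psi'\le1$.

\smallskip\noindent
\emph{The function $d$ is a metric.}
Since $|\log s-\log t|\le\log(1+|s-t|)$ on $X$, we have
\begin{equation}\label{eq:compare}
\ell(|s-t|)\le D(s,t)\le3\ell(|s-t|).
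\end{equation}
For $a\ge b\ge0$,
\[
\ell(a+b)-\ell(a)\le\frac{\sqrt{a+b}-\sqrt a}{1+\sqrt a}\le\frac{\sqrt b}{2(1+\sqrt b)}\le\tfrac12\ell(b).
\]
Let $u\ge v$ be the two numbers $D(x,z)$ and $D(y,z)$. The last two displays give
\[
u+v-D(x,y)\ge\tfrac12\min\{\ell(|x-z|),\ell(|y-z|)\}\ge\tfrac16v.
\]
Hence $d(x,y)\le\psi(u+\frac56v)\le\psi(u)+\frac56v\le\psi(u)+\psi(v)$, as required.

\smallskip\noindent
\emph{The space $(X,d_\varphi)$ is Gromov hyperbolic.}
Put
\[
U(s,t)=D(s,t)+\log s+\log t=\ell(|s-t|)+2\log\max\{s,t\}.
\]
Let $s\le t$ and $z\in X$. If $|z-t|\ge(t-s)/2$, then $U(z,t)\ge U(s,t)-\log2$. Otherwise $z>(s+t)/2$, and $U(s,z)\ge U(s,t)-3\log2$. So Proposition~\ref{prop:DN}$(i)$ applies.

\smallskip\noindent
\emph{The space $(X,d_\varphi)$ is not approximately ultrametric, and $(X,d)$ is not Gromov hyperbolic.}
Let $p_i=e^{2iT}$ for $i=0,1,2,3$. As $T\to\infty$,
\[
D(p_i,p_j)=(3j-2i)T+o(1)\qquad(i<j).
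\]
The triangle $p_0,p_1,p_2$ has $D$-sides asymptotic to $3T$, $4T$ and $6T$, which proves the first claim. Since $\psi(u)=u-\frac15\sqrt u+O(1)$, the three sums of $d$-distances in \eqref{eq:4pt} are
\[
13T-\tfrac15(\sqrt9+\sqrt4)\sqrt T+O(1),\quad13T-\tfrac15(\sqrt6+\sqrt7)\sqrt T+O(1),\quad8T+O(\sqrt T).
\]
As $\sqrt6+\sqrt7>5$, the first exceeds the other two by an unbounded amount.

\smallskip
By \eqref{eq:compare}, $(X,d)$ is homeomorphic to a half line. The integers form a sequence with bounded steps and $d(i,j)\ge\frac5{12}\log|i-j|$ for $i\ne j$. Replacing $d$ by $Ad$ and $\varphi(t)$ by $\varphi(t/A)$ makes this coefficient as large as we please. Thus no lower bound of order $O(\log n)$ on the separation implies the dichotomy.
\end{example}

\section{Proof of Theorem C}\label{sec:C}

If $(X,d_\varphi)$ is $\kappa$-ultrametric and $X$ contains a triangle with sides $s,t,t$, then $\varphi(s)\le\varphi(t)+\kappa$. Monotonicity will therefore follow from a sufficient supply of nearly isosceles triangles. We construct these from tripods.

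\subsection{Tripods}

\begin{definition}
An \emph{$r$-tripod} in a geodesic space $Z$ consists of three geodesics $\sigma_1,\sigma_2,\sigma_3\colon[0,r]\to Z$ with a common initial point, such that each tip $\sigma_i(r)$ is at distance at least $r/2$ from the other two geodesics.
\end{definition}

A version of the next lemma appears in \cite[Appendix B]{EM}. We include a proof of the form that we need.

\begin{lemma}\label{lem:tripod}
If an unbounded geodesic space $Z$ contains no $r$-tripod for some $r>0$, then $Z$ is quasi-isometric to $\IR$ or $[0,\infty)$.
\end{lemma}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] If $\gamma$ is a geodesic segment of length $2l\ge4r$ with midpoint $m$, then every $p$ with $d(p,m)\le l-2r$ lies within $r$ of $\gamma$.
\end{itemize}
If not, move $p$ along a geodesic towards $m$ until $d(p,\gamma)=r$. Let $p'$ be a nearest point of $\gamma$, so that $d(p',m)\le l-r$. Consider $[p',p]$ together with the two subsegments of $\gamma$ of length $r$ issuing from $p'$. The point of $[p',p]$ at distance $v$ from $p'$ is at distance at least $\max\{v,r-v\}\ge r/2$ from the tips of these subsegments. The remaining distances from a tip to another leg are at least $r$. We have found an $r$-tripod, a contradiction.

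Fix $o\in Z$ and $R>0$, and put $n=2R+2r$. Choose a geodesic $\gamma\colon[0,4n]\to Z$ starting at $o$, and let $w=\gamma(2n)$. Suppose that $x$ and $y$ lie within $R$ of $o$ and that $d(w,y)\le d(w,x)=2l$. Then $|l-n|\le R/2$, so $2r\le l\le2n-2r$ and $l\le d(w,y)$. Let $x'\in[w,x]$ and $y'\in[w,y]$ be the points at distance $l$ from $w$.

By $(*)$, $y'$ is within $r$ of some $\gamma(u)$. Then $\bigl||u-2n|-l\bigr|\le r$, and
\[
u\le d(o,y')+r\le R+l+r<2n.
\]
Hence $d(y',\gamma(2n-l))\le2r$. The same holds for $x'$, so $d(y,x')\le l+4r$. Since $x'$ is the midpoint of $[w,x]$, we may move $y$ by at most $6r$ towards $x'$ and apply $(*)$ again. This shows that $y$ is within $7r$ of $[w,x]$, and consequently
\[
d(x,y)\le d(w,x)-d(w,y)+14r.
\]

The functions $b_R=d(w,\cdot)-d(w,o)$ are $1$-Lipschitz and vanish at $o$. By Tychonoff's theorem they have a pointwise cluster point $b$ as $R\to\infty$. It satisfies
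\[
d(x,y)-14r\le|b(x)-b(y)|\le d(x,y)\qquad\text{for all }x,y\in Z.
\]
Its image is an unbounded interval, which proves the lemma.
\end{proof}

\subsection{Isosceles triangles}

We need a twisted form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{lem:degree}
Let $Q=[0,1]^2$. Let $F\colon[0,1]\times Q\to\IR$ and $G=(G_1,G_2)\colon[0,1]\times Q\to\IR^2$ be continuous, with $F(1,\cdot)=-F(0,\cdot)$ and $G(1,\cdot)=G(0,\cdot)$. Suppose, for $i=1,2$, that $G_i(\theta,u)<0$ when $u_i=0$ and $G_i(\theta,u)>0$ when $u_i=1$. Then $F$ and $G$ have a common zero.
\end{lemma}

\begin{proof}
Suppose not. The sets
\[
\Omega^\pm=\{(\theta,u)\in[0,1]\times\operatorname{int}Q:\pm F(\theta,u)>0\}
\]
are bounded and relatively open in $[0,1]\times\IR^2$, and $G$ has no zero on their relative boundaries. Let $n_\pm(\theta)$ be the Brouwer degree at $0$ of $G(\theta,\cdot)$ on the slice of $\Omega^\pm$ over $\theta$. By homotopy invariance with varying domain \cite[Chapter 2]{Llo}, both $n_+$ and $n_-$ are constant.

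The straight-line homotopy from $G(0,\cdot)$ to $u\mapsto u-(\frac12,\frac12)$ has no zero on $\partial Q$. So $n_++n_-=1$ by additivity of the degree. But the symmetry assumptions give $n_+(1)=n_-(0)$. Thus $2n_+=1$, which is absurd.
\end{proof}

For $L\ge1$, call $q\colon Z\to X$ an \emph{$L$-quasi-isometric embedding} if
\[
L^{-1}d(z,z')-L\le d(q(z),q(z'))\le Ld(z,z')+L\qquad\text{for all }z,z'\in Z.
\]

\begin{proposition}\label{prop:isosceles}
Let $Z$ be a geodesic space containing $r$-tripods for all $r>0$, and let $q\colon Z\to X$ be an $L$-quasi-isometric embedding. If $t\ge20L^3$ and $0<s\le t/(4L^2)$, then $X$ contains a triangle whose sides are within $4L$ of $s,t,t$, respectively.
\end{proposition}

\begin{proof}
Embed $X$ isometrically in a Banach space $B$. For a geodesic $\sigma\colon[0,m]\to Z$ with $m$ an integer, let $\hat\sigma$ be the path in $B$ that agrees with $q\circ\sigma$ at the integers and is affine in between. By convexity of balls,
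\begin{equation}\label{eq:interp}
\|\hat\sigma(u)-q(\sigma(u))\|\le2L\qquad\text{for all }u.
\end{equation}

Take an $r$-tripod $\sigma_1,\sigma_2,\sigma_3$ with $r=\lfloor t/L\rfloor-2$, and let $p$ be the image of its centre. The paths $\hat\sigma_i$ stay within $Lr+L<t$ of $p$. By \eqref{eq:interp}, the distance from the tip of each to the other two paths is at least
\[
\frac r{2L}-3L\ge\frac t{2L^2}-\frac3{2L}-3L>\frac t{4L^2}\ge s.
\]
Since $Z$ is unbounded, we can also apply the construction to a long geodesic from the centre. After reparametrization this gives a path $h\colon[0,1]\to B$, within $2L$ of $X$, with $h(0)=p$ and $\|h(1)-p\|>2t$.

Let $Y$ consist of three copies of $[0,1]$ glued at $0$, with tips $e_1,e_2,e_3$. Points of $Y$ can be multiplied by scalars in $[0,1]$. Define $g\colon Y\to B$ by $g(u)=\hat\sigma_i(ru)$ on the $i$th copy. Let $(\alpha(\theta),\beta(\theta))$, $0\le\theta\le1$, be the path
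\[
(e_1,e_2)\longrightarrow(e_3,e_2)\longrightarrow(e_3,e_1)\longrightarrow(e_2,e_1)
\]
in $Y\times Y$, where at each stage one coordinate rests at a tip and the other travels along the two remaining legs. For $(\theta,u)\in[0,1]\times Q$ put
\[
x=g(u_1\alpha(\theta)),\qquad y=g(u_1\beta(\theta)),\qquad z=h(u_2),
\]
and define
\[
F=\|x-z\|-\|y-z\|,\quad G_1=\|x-y\|-s,\quad G_2=\|x-z\|+\|y-z\|-2t.
\]
Passing from $\theta=0$ to $\theta=1$ exchanges $x$ and $y$, and the estimates above give the sign conditions of Lemma~\ref{lem:degree}. At a common zero, $\|x-y\|=s$ and $\|x-z\|=\|y-z\|=t$. Each of the three points lies within $2L$ of a point of $X$.
\end{proof}

\subsection{Automatic monotonicity}

\begin{proposition}\label{prop:mono}
Let $q\colon Z\to X$ be as in Proposition~\ref{prop:isosceles} and let $\varphi\in\cM$. If $(X,d_\varphi)$ is approximately ultrametric, then $\varphi$ is approximately nondecreasing and logarithm-like.
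\end{proposition}

\begin{proof}
Both conclusions follow once $\varphi^+(2t)-\varphi(t)$ is shown to be bounded above. As $\varphi^+$ is finite and nondecreasing, we may assume $t\ge20L^3$. Let $(X,d_\varphi)$ be $\kappa$-ultrametric and put $\eta=1/(4L^2)$. Proposition~\ref{prop:isosceles} and Lemma~\ref{lem:basic}$(i)$ give
\begin{equation}\label{eq:small}
\varphi^+(\eta t)\le\varphi(t)+\kappa+2\varphi^+(4L).
\end{equation}

Let $s\le2t$ and choose a geodesic $\sigma\colon[0,3Lt]\to Z$. The function $v\mapsto d(q\sigma(0),q\sigma(v))$ starts at $0$, ends at a value at least $3t-L\ge s$, and varies by at most $2L$ on intervals of length $1$. So it is within $2L$ of $s$ at some $v$. Divide $[0,v]$ into $m=\lceil24L^4\rceil$ equal parts. The images of consecutive division points are at distance at most
\[
\frac{3L^2t}m+L\le\frac t{8L^2}+L\le\eta t.
\]
Applying the $\kappa$-ultrametric inequality along this chain, we find
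\[
\varphi(s)\le\varphi^+(\eta t)+m\kappa+\varphi^+(2L).
\]
Together with \eqref{eq:small}, this bounds $\varphi(s)-\varphi(t)$ above independently of $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
$(a)$ The conditions are sufficient by Proposition~\ref{prop:DN}. Conversely, let $(X,d_\varphi)$ be Gromov hyperbolic. Since $X$ is superlogarithmic, Theorem~\ref{thm:B} reduces us to the case where $(X,d_\varphi)$ is approximately ultrametric. Choose a quasi-isometry from a geodesic space $Z$ to $X$. By Lemma~\ref{lem:tripod}, $Z$ contains $r$-tripods for all $r>0$, so Proposition~\ref{prop:mono} applies.

$(b)$ Let $q\colon X\to\IR$ be an $L$-quasi-isometric embedding, and let any two points of $X$ be joined by a $k$-rough geodesic. Suppose $q(x)\le q(y)\le q(z)$, and let $\gamma$ be such a rough geodesic from $x$ to $z$. The function $q\circ\gamma$ varies by at most $L(k+2)$ on intervals of length $1$, so it comes within $L(k+2)$ of $q(y)$. Hence $\gamma$ passes within $L^2(k+3)$ of $y$, and $d(x,y)+d(y,z)-d(x,z)$ is uniformly bounded.

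Order any four points of $X$ by their values under $q$. By the preceding estimate, their six distances agree, up to a uniformly bounded error, with those of four points of $[0,\infty)$. Conversely, every quadruple in $[0,\infty)$ is matched in the same sense by a quadruple in $X$, because $X$ has long rough geodesics. By Lemma~\ref{lem:basic}, the errors remain uniformly bounded after applying $\varphi$. Thus $(X,d_\varphi)$ is Gromov hyperbolic if and only if $([0,\infty),|\cdot|_\varphi)$ is, and Theorem~\ref{thm:A} completes the proof.
\end{proof}

Theorem~\ref{thm:C}$(a)$ and Proposition~\ref{prop:DN} show that each of the following universal properties can be tested on a single space.

\begin{corollary}
Let $\varphi$ be any metric transform.
\begin{itemize}
\item[$(i)$] $\varphi$ preserves the class of Gromov hyperbolic spaces if and only if it transforms the hyperbolic plane into a Gromov hyperbolic space. This happens exactly when $\varphi$ is an approximate dilation, or is approximately nondecreasing and logarithm-like.
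\item[$(ii)$] $\varphi$ makes every metric space Gromov hyperbolic if and only if it makes the Euclidean plane Gromov hyperbolic. This happens exactly when $\varphi$ is approximately nondecreasing and logarithm-like.\qed
\end{itemize}
\end{corollary}

\end{document}
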